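# Strong rigidity for all locally conformally Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Siu's strong rigidity theorem for all compact locally conformally Kähler (LCK) manifolds, removing the pluricanonical hypothesis from a theorem of Kokarev. More generally, a compact LCK manifold with a map of nonzero degree to a closed locally symmetric manifold of non-compact type is projective. We prove Vaisman's conjecture for a large class of aspherical homotopy types. We also show that every compact non-Kähler LCK manifold has Todd genus zero.

## 1. Introduction

Throughout, $M$ is a compact connected complex manifold of dimension $n\ge2$ with an LCK metric $g$ and fundamental form $\omega$. Thus there are local functions $\varphi$, unique up to constants, such that $\omega_K=e^{2\varphi}\omega$ is Kähler. The periods of the global closed form $d\varphi$ define the *Lee character* $\ell:\pi_1(M)\to\mathbb R$. The metric is globally conformally Kähler (GCK) exactly when $\ell=0$. For $n\geq3$, LCK manifolds are the same as Kähler–Weyl manifolds.

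Vaisman's conjecture, in the form stated in [Ko], says that if $M$ is homotopy equivalent to a compact Kähler manifold, then $M$ admits a Kähler metric.

### Previous results

Siu [S1] proved strong rigidity of locally Hermitian symmetric spaces among Kähler manifolds; see also [CT]. The case of arbitrary complex surfaces follows, because a surface with even $b_1$ is Kähler. Kokarev [Ko] extended the theorem to LCK manifolds with a *pluricanonical* metric. A. and S. Moroianu [MM] then showed that compact pluricanonical manifolds have parallel Lee form. The non-Kähler ones therefore have odd $b_1$, so this extension reduces to a parity obstruction.

There is no such obstruction for general LCK manifolds [OT]. Moreover, compact ball quotients with $b_1>0$ exist in every dimension [Kz], so the Lee character need not vanish for homological reasons.

Other known criteria constrain the complex structure rather than the homotopy type. An LCK metric is GCK if $M$ satisfies the $\partial\bar\partial$-lemma (Vaisman [V]), or if $M$ has a strongly Gauduchon metric (Pan–Sheng–You [PSY]). To my knowledge, strong rigidity among all LCK manifolds has remained open for $n\ge3$.

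### New results

**Theorem 1.** *Let $u:M\to N$ be a homotopy equivalence from a compact LCK manifold to a compact locally Hermitian symmetric manifold of non-compact type. Then $g$ is GCK and $M$ is projective. If the universal cover of $N$ has no hyperbolic plane factor, then $u$ is homotopic to a biholomorphism for some invariant complex structure on $N$.*

We deduce this from a theorem that involves no symmetric space. Say that a group $\Gamma$ satisfies **SNC**, the strong Novikov conjecture, if the assembly map $K_0(B\Gamma)\to K_0(C_r^*\Gamma)$ is rationally injective. SNC holds for countable linear groups [GHW], hyperbolic groups [CM], and fundamental groups of complete nonpositively curved manifolds [Ka].

**Theorem 2.** *Suppose that $\Gamma=\pi_1(M)$ satisfies SNC and has no infinite amenable normal subgroup. Let $f:M\to B\Gamma$ be the classifying map. If*
$$f_*\big(\mathrm{Td}(M)\cap[M]\big)\ne0\quad\text{in }H_*(B\Gamma;\mathbb Q),\tag{1}$$
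*in particular if $f_*[M]\ne0$ rationally, then $g$ is GCK. If $M$ is aspherical, then (1) holds and $M$ is projective.*

For example, every compact aspherical LCK manifold with hyperbolic fundamental group is projective. The condition on normal subgroups cannot be dropped, as Kodaira surfaces and the LCK manifolds of [OT] show. For the degree-zero component of (1), however, no condition on the group is needed.

**Theorem 3.** *If $g$ is not GCK, then $\chi(M,\mathcal O_M)=0$.*

For surfaces this follows from Kodaira's classification. Our last theorem replaces homotopy equivalence by a map of nonzero degree.

**Theorem 4.** *Let $\Gamma\subset GL_r(\mathbb C)$ be a quotient of $\pi_1(M)$, with classifying map $f:M\to B\Gamma$. Suppose that $\langle f^*c,[M]\rangle\ne0$ for some bounded class $c\in H^{2n}(\Gamma;\mathbb R)$. Then $g$ is GCK and $M$ is projective.*

*In particular, this holds if $M$ has a map of nonzero degree to a closed oriented locally symmetric $2n$-manifold $N$ of non-compact type. In that case the universal cover of $N$ is Hermitian symmetric.*

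We do not prove Vaisman's conjecture in full. For instance, homotopy tori are not covered.

### Method

We use index theory instead of harmonic maps. With one particular conformal weight in each degree, the Kähler identity $\Delta_{\bar\partial}=\Delta_\partial$ on $(0,*)$-forms becomes an integral identity on $M$. A nonzero index then produces twisted holomorphic forms with values in a Hilbert space. These define an equivariant map to its projective space. If the map has maximal rank, $M$ is projective. Otherwise we study its fibres.

Obtaining holomorphic forms from index theory on covers follows Gromov [G2] and Campana [C] in the Kähler case. The use of SNC is modelled on the zero-in-the-spectrum problem [L]. Proposition 4.1 is a non-proper version of the fibration lemma of Ornea–Parton–Vuletescu [OPV]. Section 6 uses the argument of Gromov's vanishing theorem [G1].

## 2. From the index to holomorphic sections

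Let $X\to M$ be a connected Galois cover with group $\Gamma$ and classifying map $f:M\to B\Gamma$. Unless indicated otherwise, norms and adjoints on $X$ refer to the lift of $g$.

For $a\in\mathbb R$ put
$$\bar\partial_a=\bar\partial+a\,\bar\partial\varphi\wedge{}=e^{-a\varphi}\,\bar\partial\,e^{a\varphi},$$
and define $\partial_a$ similarly. These operators are globally defined on $M$. For $u=\sum u_q$, with $u_q$ of type $(0,q)$, set
$$Pu=\sum_q\big(\bar\partial_{q+1-n}u_q+(\bar\partial_{q-1-n})^*u_q\big).$$
The operator $P$ need not be symmetric, but it has the principal symbol of $\bar\partial+\bar\partial^*$. Its restrictions $P^+$ and $P^-$ to even and odd forms are therefore elliptic. Their indices on $M$ are $\chi(M,\mathcal O_M)$ and $-\chi(M,\mathcal O_M)$.

Let $E=\bigoplus_q\Lambda^{q,0}$, with the holomorphic structure $\bar\partial_E$ given by $\bar\partial_{q+1-n}$ on the $q$-th summand.

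**Lemma 2.1.** *For every $u\in C_c^\infty(X,\Lambda^{0,*})$ we have $\|Pu\|=\|\bar\partial_E\bar u\|$.*

*Proof.* Put $Bu=\sum\partial_{q+1-n}u_q$, so that $\overline{Bu}=\bar\partial_E\bar u$. The assertion is the identity $P^*P=B^*B$ of differential operators. So we may assume that $u$ is supported in an open set where $\varphi$ is defined.

On forms of degree $q$,
$$|\cdot|_K^2\,dV_K=e^{2(n-q)\varphi}|\cdot|^2\,dV,\qquad \bar\partial_K^*=e^{-2(n-q+1)\varphi}\,\bar\partial^*\,e^{2(n-q)\varphi}.$$
Put $\alpha_q=e^{(q+1-n)\varphi}u_q$ and $\alpha=\sum\alpha_q$. Then
$$\bar\partial\alpha_q=e^{(q+1-n)\varphi}\,\bar\partial_{q+1-n}u_q,\qquad \bar\partial_K^*\alpha_q=e^{(q-1-n)\varphi}(\bar\partial_{q-1-n})^*u_q.$$
Thus the degree $k$ part of $(\bar\partial+\bar\partial_K^*)\alpha$ is $e^{(k-n)\varphi}(Pu)_k$. It follows that $\|(\bar\partial+\bar\partial_K^*)\alpha\|_K=\|Pu\|$. Likewise $\|\partial\alpha\|_K=\|Bu\|$.

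Since $\partial_K^*\alpha=0$ for reasons of type, the Kähler identity gives
$$\|(\bar\partial+\bar\partial_K^*)\alpha\|_K^2=\langle\Delta_{\bar\partial}\alpha,\alpha\rangle_K=\langle\Delta_\partial\alpha,\alpha\rangle_K=\|\partial\alpha\|_K^2.\qquad\square$$

Let $\lambda$ be the regular representation of $\Gamma$. A unitary representation $\rho$ is *tempered* if $\|\rho(a)\|\le\|\lambda(a)\|$ for all $a\in\mathbb C[\Gamma]$. This property passes to subrepresentations, ultrapowers and restrictions to subgroups. By Fell absorption, it also passes to tensor products with arbitrary unitary representations.

**Proposition 2.2.** *In each of the following cases there is a unitary representation $H_0$ of $\Gamma$ and a nonzero equivariant holomorphic section $s$ of $E\otimes H_0$ over $X$.*

*(a) If $\chi(M,\mathcal O_M)\ne0$, one can take $H_0=\ell^2(\Gamma)$.*

*(b) If $\Gamma$ satisfies SNC and (1) holds, one can take $H_0$ tempered.*

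*Proof.* To a section $w$ of $E$ over $X$ associate the equivariant section $s_w$ of $E\otimes\ell^2(\Gamma)$ given by
$$s_w(x)(\gamma)=w(\gamma^{-1}x).$$
The Sobolev norms of $w$ on $X$ equal those of $s_w$ on a fundamental domain.

We use Atiyah's theorem [A]. For an elliptic operator on $M$, the $\Gamma$-dimension of the $L^2$-kernel of its lift, minus that of the lift of its adjoint, equals its index on $M$. These kernels have $\Gamma$-dimension zero only if they vanish.

(a) One of $P^\pm$ has positive index, so $Pu=0$ for some nonzero $L^2$ form $u$ on $X$. By ellipticity and cocompactness, $u$ lies in every Sobolev space $W^k$, and $C_c^\infty$ is dense in these spaces. Lemma 2.1 therefore gives $\bar\partial_E\bar u=0$. Take $s=s_{\bar u}$.

(b) Suppose that $\|Pu\|\ge c\|u\|$ on $C_c^\infty(X)$ for some $c>0$. Then both operators $P^\pm:W^1\to L^2$ are injective with closed range. Their $\Gamma$-indices are nonpositive and sum to zero. Hence their cokernels vanish, and $P^+$ is invertible on $X$.

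Twist $P^+$ by the flat bundle $X\times_\Gamma C_r^*\Gamma$. This gives an adjointable operator between Sobolev Hilbert $C_r^*\Gamma$-modules. Tensoring with the faithful representation $\lambda$ recovers $P^+$ on $X$. So the twisted operator is invertible too, and its index in $K_0(C_r^*\Gamma)$ is zero.

By the Mishchenko–Fomenko–Kasparov index theorem [MF, Ka], this index is the image of $f_*[P^+]$ under assembly. The K-homology class $[P^+]$ depends only on the principal symbol, so it is the Dolbeault class. Thus the Chern character of $f_*[P^+]$ is the class in (1), up to a conventional sign in each degree. This contradicts SNC.

By Lemma 2.1, zero therefore lies in the spectrum of the elliptic operator $\bar\partial_E^*\bar\partial_E$ on $L^2(X,E)$. Choose unit vectors $w_j$ in its spectral subspaces for $[0,1/j]$. They are bounded in every Sobolev norm. By Sobolev embedding, the sections $s_j=s_{w_j}$ are bounded in every $C^k$ norm. Since $\bar\partial_Es_j\to0$ in $L^2$ on a fundamental domain, it also tends to zero uniformly.

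Let $H_0$ be the Hilbert ultrapower of $\ell^2(\Gamma)$ along a nonprincipal ultrafilter. Let $s(x)$ be the class of the sequence $(s_j(x))_j$. The uniform $C^2$ bound shows that $s$ is $C^1$ and can be differentiated termwise. So $s$ is holomorphic and equivariant. By equicontinuity, its $L^2$ norm on a fundamental domain is $1$. $\square$

## 3. An equivariant map to projective space

**Lemma 3.1.** *Let $s$ be as in Proposition 2.2. There are an exterior power $H=\Lambda^eH_0$ with $e\ge1$, a smooth modification $\mu:M'\to M$, and an equivariant holomorphic map*
$$\Phi:X'=X\times_MM'\longrightarrow\mathbb P(H).$$

*Proof.* Let $e$ be the maximal rank of $s(x):E_x^*\to H_0$. Then $t=\Lambda^es$ is a nonzero section of $\Lambda^eE\otimes H$, of rank at most one at each point. In a local holomorphic frame of $\Lambda^eE$, its components $t_i$ are $H$-valued holomorphic functions.

The functions $\langle t_i,h\rangle$, $h\in H$, generate an ideal sheaf. It is coherent by the strong Noether property. It is $\Gamma$-invariant, so it descends to $M$. By Hironaka's theorem it becomes locally principal on a smooth modification $M'$.

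Let $z$ be a local generator. Each $t_i/z$ is locally bounded by the uniform boundedness principle, hence holomorphic. The tensor $t/z$ vanishes nowhere and has rank one. Define $\Phi(x)$ to be the line it determines in $H$. $\square$

Let $m$ be the maximal complex rank of $d\Phi$. The Hermitian line bundle $\Phi^*\mathcal O(1)$ descends to $M'$. Its curvature is the smooth semipositive form $\eta=\Phi^*\omega_{FS}$.

**Lemma 3.2.** *If $m=n$, then $g$ is GCK and $M$ is projective.*

*Proof.* The form $\eta$ is positive outside a proper analytic subset. By the theorem of Siu and Demailly [S2, D], a compact complex manifold carrying such a semipositive line bundle is Moishezon. Thus $M'$ and $M$ are Moishezon, and $M$ satisfies the $\partial\bar\partial$-lemma [DGMS].

We now follow Vaisman [V]. The global exact form $dd^c\varphi$ equals $dd^c\psi$ for a real function $\psi$ on $M$. After a conformal change, we may assume $dd^c\varphi=0$. Then
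$$dd^c\omega^{n-1}=(2n-2)^2\,d\varphi\wedge d^c\varphi\wedge\omega^{n-1}.$$
Integration gives $d\varphi=0$. Finally, a Kähler Moishezon manifold is projective. $\square$

For a line $\xi\in\mathbb P(H)$, let $\Pi_\xi$ be the orthogonal projection onto $\xi$. We use the invariant distance
$$\delta(\xi,\xi')=\|\Pi_\xi-\Pi_{\xi'}\|_{HS}$$
given by the Hilbert–Schmidt norm.

**Lemma 3.3.** *Let $H$ be tempered and let $\xi\in\mathbb P(H)$.*

*(a) The stabilizer of $\xi$ is amenable.*

*(b) If $a,b\in\Gamma$ freely generate a free group, then $\max\{\delta(a\xi,\xi),\delta(b\xi,\xi)\}\ge1/8$.*

*Proof.* The representation on Hilbert–Schmidt operators is $H\otimes\bar H$, which is tempered. The projection $\Pi_\xi$ is a unit vector in it.

Part (a) follows because a group whose trivial representation is tempered is amenable. If (b) failed, then $a+a^{-1}+b+b^{-1}$ would send $\Pi_\xi$ to a vector of norm greater than $7/2$. But the norm of this element in the regular representation is $2\sqrt3<7/2$, by Kesten [Ke]. $\square$

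## 4. The fibres of $\Phi$

In this section $X$ is the universal cover, $\Gamma=\pi_1(M)$, and $k=n-m\ge1$. The function $\varphi$ is globally defined on $X$ and satisfies $\varphi\circ\gamma=\varphi+\ell(\gamma)$.

Let $\Omega\subset X$ be the set over which $X'\to X$ is an isomorphism and $d\Phi$ has rank $m$. We also regard $\Omega$ as a subset of $X'$. Its complement in either space is a proper invariant analytic subset. In particular, $\Omega$ is connected.

By the constant rank theorem, $\Phi$ maps a small neighbourhood of $x\in\Omega$ submersively onto an $m$-dimensional complex submanifold of $\mathbb P(H)$. Let $p(x)$ be the germ of this submanifold at $\Phi(x)$. Let $Y$ be the set of all these germs, with the submanifolds themselves as charts.

The space $Y$ is Hausdorff. Indeed, if two such submanifolds through $\xi$ have equal germs at points arbitrarily close to $\xi$, the identity theorem shows that their germs at $\xi$ are equal. Thus $Y$ is a connected complex manifold, and $\Phi|_\Omega$ factors equivariantly as
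$$\Omega\xrightarrow{\ p\ }Y\xrightarrow{\ \iota\ }\mathbb P(H).$$
Here $p$ is a surjective submersion and $\iota$ is an immersion. The group $\Gamma$ acts on $Y$ by isometries of $\iota^*\omega_{FS}$.

Put $F_y=p^{-1}(y)$. The image $Z$ of $\Phi^{-1}(\iota(y))$ in $X$ is analytic, and $F_y$ is a union of connected components of the $k$-dimensional manifold $Z\cap\Omega$. So the closure $\overline{F_y}$ in $X$ is a union of $k$-dimensional irreducible components of $Z$. It differs from $F_y$ by a set of zero $2k$-dimensional volume. Lelong's volume bound and cocompactness give a constant $c_0>0$ such that
$$\int_{F_y\cap B(x,1)}\omega^k\ge c_0\qquad(y\in Y,\ x\in F_y).\tag{2}$$

**Proposition 4.1.** *Suppose that $\Gamma$ acts properly discontinuously on $Y$, finite stabilizers being allowed. Then $\ell=0$, and $X$ contains a compact analytic subset of positive dimension.*

*Proof.* If $m=0$, then $\Gamma$ is finite and both claims are clear. Assume $m\ge1$. Consider the Kähler volume of the fibres,
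$$v(y)=\int_{F_y}\omega_K^k\in(0,\infty].$$
It satisfies
$$v(\gamma y)=e^{2k\ell(\gamma)}v(y).\tag{3}$$
We show that $v$ is finite and constant almost everywhere. Since $p$ need not be proper, this requires a truncation.

*Step 1: finiteness.* Fix a Hermitian metric $g'$ on $M'$ and lift it to $X'$. Let $V\Subset Y$ be open. Only finitely many translates of $V$ meet $V$, so the projection $p^{-1}(V)\to M'$ has bounded multiplicity. Hence
$$\int_{p^{-1}(V)}b\,dV_{g'}\le C_V\int_{M'}b\,dV_{g'}\tag{4}$$
for every measurable $b\ge0$ on $M'$.

The pullback of $\omega$ is $g'$-bounded. So is $dp$, because the metric of $Y$ pulls back to $\eta$. By (4) and Fubini's theorem, $\int_{F_y}\omega^k<\infty$ for almost every $y$. For such $y$, (2) shows that $\overline{F_y}$ is compact, and therefore $v(y)<\infty$. This also proves the second claim.

*Step 2: truncation.* Choose a smooth function $h:\mathbb R\to\mathbb R$, bounded above, with $0\le h'\le1$ and $h(t)=t$ for $t\le0$. For $T\in\mathbb N$ put
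$$\sigma_T=e^{2k(T+h(\varphi-T))}\omega^k,\qquad v_T(y)=\int_{F_y}\sigma_T\le v(y).$$
Both $\sigma_T$ and $d\sigma_T$ are $g'$-bounded. On $\{\varphi<T\}$ we have $\sigma_T=\omega_K^k$, so $d\sigma_T=0$ there.

Let $\psi$ be a smooth $(2m-1)$-form with compact support in $V$. The form $\beta=\sigma_T\wedge p^*\psi$ and its differential are bounded on $\Omega$ and vanish outside $p^{-1}(V)$. We claim that
$$\int_\Omega d\beta=0.\tag{5}$$

The complement of $\Omega/\Gamma$ in $M'$ is analytic, of real codimension at least two. So there are cutoffs $0\le\zeta_j\le1$ on $M'$ that vanish near it, tend to $1$ off it, and satisfy $\int_{M'}|d\zeta_j|\to0$. Since $X'$ is complete, there are also compactly supported cutoffs $0\le\tau_j\le1$ on $X'$ with $\tau_j\to1$ and $\sup|d\tau_j|\to0$. Apply Stokes' theorem to $\zeta_j\tau_j\beta$. By (4) and dominated convergence, the limit is (5).

By (4) and Fubini's theorem, $v_T$ and the fibre integral $p_*(d\sigma_T)$ are locally integrable on $Y$. Equation (5) says that
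$$v_T\in W^{1,1}_{\rm loc}(Y),\qquad dv_T=p_*(d\sigma_T).\tag{6}$$

*Step 3: constancy.* Let $A=\sup|d\varphi|$ and $C_T=c_0e^{2k(T-A)}$. If $F_y$ contains a point with $\varphi\ge T$, then (2) gives $v_T(y)\ge C_T$.

So whenever $v_T(y)<C_T$, the whole fibre $F_y$ lies in $\{\varphi<T\}$. For such $y$ we have $v_T(y)=v(y)$, and $d\sigma_T$ vanishes at every point of $F_y$. By (6), $dv_T=0$ almost everywhere on $\{v_T<C_T\}$.

The Sobolev chain rule now shows that
$$\min(v,C_T)=\min(v_T,C_T)$$
has zero weak derivative. Since $Y$ is connected, this function is constant almost everywhere. Letting $T\to\infty$ shows that $v$ is constant almost everywhere. The constant is positive, and finite by Step 1. Equation (3) gives $\ell=0$. $\square$

**Proposition 4.2.** *If $H$ is tempered and $\Gamma$ has no infinite amenable normal subgroup, then $\Gamma$ acts properly discontinuously on $Y$.*

*Proof.* The isometry group of a connected Riemannian manifold, complete or not, is a Lie group acting properly; see [KN, I.4 and VI.3]. The kernel of $\Gamma\to\mathrm{Isom}(Y)$ is amenable by Lemma 3.3(a), hence finite.

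Let $G$ be the closure of the image of $\Gamma$. Let $\Lambda$ be the intersection of this image with the identity component $G^0$. Then $\Lambda$ is dense in $G^0$.

Suppose that $G^0$ is not solvable. Its closed derived series stabilizes at a nontrivial connected Lie group $G_1$ with dense commutator subgroup. A corresponding term of the derived series of $\Lambda$ is dense in $G_1$. Breuillard and Gelander [BG, Theorem 1.2] proved that, in a connected Lie group with dense commutator subgroup, every dense subgroup contains a dense free subgroup. So $\Lambda$ contains a free group that is dense in $G_1$.

Since $G_1$ is connected and nonabelian, this free group contains noncommuting pairs arbitrarily close to the identity. Such a pair freely generates a free group, and so do its lifts to $\Gamma$. For a fixed $y\in Y$, these lifts move $\iota(y)$ arbitrarily little. This contradicts Lemma 3.3(b).

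Thus $G^0$ is solvable. The preimage of $\Lambda$ in $\Gamma$ is then amenable and normal, hence finite. It follows that $G^0$ is trivial. So $G$ is a closed discrete subgroup of $\mathrm{Isom}(Y)$, and the action of $\Gamma$ is properly discontinuous. $\square$

## 5. Proofs of Theorems 1–3

**Proof of Theorem 2.** Proposition 2.2(b) and Lemma 3.1, applied to the universal cover, give a map $\Phi$ with $H$ tempered. If $m=n$, apply Lemma 3.2. If $m<n$, Propositions 4.2 and 4.1 give $\ell=0$.

If $M$ is aspherical, then $f$ is a homotopy equivalence, so (1) holds. The Kähler form $\omega_K$ is exact on the contractible manifold $X$. Hence $X$ has no compact analytic subset of positive dimension. Proposition 4.1 excludes $m<n$, and Lemma 3.2 shows that $M$ is projective. $\square$

**Proof of Theorem 3.** Suppose that $\chi(M,\mathcal O_M)\ne0$. Proposition 2.2(a) and Lemma 3.1, applied to the universal cover, give $\Phi$ with $H=\Lambda^e\ell^2(\Gamma)$. If $m=n$, then $g$ is GCK by Lemma 3.2.

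Suppose $m<n$. If the action on $Y$ were not properly discontinuous, there would be distinct $\gamma_j\in\Gamma$ and points $y_j\to y$ with $\gamma_jy_j\to y'$. Unit vectors $h\in\iota(y)$ and $h'\in\iota(y')$ would then satisfy $|\langle\gamma_jh,h'\rangle|\to1$. This is impossible, because the matrix coefficients of $H$ vanish at infinity. Proposition 4.1 now gives $\ell=0$. $\square$

**Proof of Theorem 1.** The manifold $M$ is aspherical. Its fundamental group is a cocompact lattice in the isometry group of a symmetric space of non-compact type. It is linear, so it satisfies SNC. By the Tits alternative and Borel density, it has no infinite amenable normal subgroup.

Theorem 2 shows that $g$ is GCK and $M$ is projective. The last assertion is now Siu's theorem for Kähler manifolds [S1, CT], in the form stated in [Ko]. $\square$

## 6. Proof of Theorem 4

We use two further results. Neither is needed for Theorems 1–3.

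* **Breuillard's strong Tits alternative** (the preprint [B]). For each $r$ there is an integer $N_r$ with the following property. If $F\subset GL_r(\mathbb C)$ is finite and symmetric and contains $1$, then either $\langle F\rangle$ is virtually solvable, or two elements of $F^{N_r}$ freely generate a free group.
* **Bounded cohomology** [F, §4.9]. Let $\Gamma$ act on a nonempty set $J$ with amenable stabilizers. Then the invariant bounded alternating functions on $J^{\bullet+1}$ compute $H_b^\bullet(\Gamma;\mathbb R)$, compatibly with equivariant maps between such sets.

The group $\Gamma$ satisfies SNC because it is linear. Condition (1) holds because $f_*[M]\ne0$. Apply Proposition 2.2(b) and Lemma 3.1 to the $\Gamma$-cover of $M$. By Lemma 3.2, it suffices to exclude $m<n$. We assume $m<n$ and show that $\mu^*f^*c=0$. This is a contradiction, since $\mu$ has degree one.

*Step 1: elements of small displacement.* Put $\varepsilon=1/(8N_r)$. For $x\in X'$, let $\Gamma_x$ be the group generated by all $\gamma$ with
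$$\delta(\gamma\Phi(x),\Phi(x))<\varepsilon.$$
A word of length at most $N_r$ in these elements moves $\Phi(x)$ by less than $1/8$. By Lemma 3.3(b) and Breuillard's theorem, any finite set of these elements generates a virtually solvable group. Hence $\Gamma_x$ is amenable.

*Step 2: a quotient of small dimension.* Let $Q$ be the metric space obtained from the pseudometric
$$\bar\delta(x,x')=\inf_{\gamma\in\Gamma}\delta(\Phi(x),\gamma\Phi(x'))$$
on $X'$. It is a continuous image of $M'$, so it is compact. It is also a $1$-Lipschitz image of $\Phi(X')$.

The smooth map $x\mapsto\Pi_{\Phi(x)}$ takes values in a Hilbert space and has real rank less than $2n$. Its image has zero $2n$-dimensional Hausdorff measure. To see this, divide a compact coordinate cube into $j^{2n}$ equal cubes. By Taylor's formula, the image of each small cube is covered by $O(j^{2n-1})$ balls of radius $O(j^{-2})$. The sum of the $2n$-th powers of all these radii is $O(1/j)$.

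So $Q$ has zero $2n$-dimensional Hausdorff measure. By Szpilrajn's theorem [HW, Chapter VII], its covering dimension is at most $2n-1$. Choose a finite open cover of $Q$ by sets of diameter less than $\varepsilon/2$, with each point in at most $2n$ of them.

*Step 3: amenable stabilizers.* Pull this cover back to $X'$. Let $I$ be the $\Gamma$-set indexing the connected components of its members. Take such a component $W$ and a point $x\in W$, and put
$$U=\{x'\in X':\delta(\Phi(x'),\Phi(x))<\varepsilon/2\}.$$
Then $W\subset\Gamma U$. If $\gamma U$ meets $\gamma'U$, then $\gamma^{-1}\gamma'\in\Gamma_x$. So the open sets $\gamma\Gamma_xU$, indexed by $\Gamma/\Gamma_x$, are pairwise disjoint. Since $W$ is connected, $W\subset\Gamma_xU$. The stabilizer of $W$ therefore lies in $\Gamma_x$ and is amenable.

*Step 4: vanishing.* Put $J=I\sqcup\Gamma$. All its stabilizers are amenable. So there is an invariant alternating cocycle $\hat c$ on $J^{2n+1}$ whose restriction to $\Gamma^{2n+1}$ represents $c$.

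For an equivariant, locally finite, smooth partition of unity $(\chi_i)_{i\in J}$ on $X'$, consider the form
$$\sum_{i_0,\dots,i_{2n}}\hat c(i_0,\dots,i_{2n})\,\chi_{i_0}\,d\chi_{i_1}\wedge\dots\wedge d\chi_{i_{2n}}.$$
It descends to $M'$. Its class does not depend on the partition: linear interpolation between two partitions gives a form on $M'\times[0,1]$, which is closed by the cocycle identity.

A partition indexed by $\Gamma$ gives the standard de Rham representative of $\mu^*f^*c$. On the other hand, take a partition on $M'$ subordinate to the cover pulled back from $Q$. Lifting it and restricting to components gives a partition indexed by $I$, with at most $2n$ supports through any point. For this partition the form vanishes, because $\hat c$ is alternating. Thus $\mu^*f^*c=0$, which proves the first assertion.

Finally, suppose that $M\to N$ has nonzero degree, with $N$ as in the theorem. The group $\pi_1(N)$ is linear, and $N$ is aspherical with positive simplicial volume [LS, Bu]. Its top cohomology class is therefore bounded. Apply the first assertion to the image of $\pi_1(M)$ in $\pi_1(N)$. Then $M$ is Kähler. By Carlson and Toledo [CT], a compact Kähler manifold has no map of nonzero degree to $N$ unless the universal cover of $N$ is Hermitian symmetric. $\square$
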